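# Interacting Quantum Fields on Space-Times of Finite Regularity: Renormalizability of $\varphi^4$ to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the $\varphi^4$ model, to all orders of perturbation theory, on four-dimensional globally hyperbolic space-times whose metric has a fixed finite number of derivatives. The time-ordered products are operators on a common invariant domain in Fock space, and they accept test functions of class $C^{30}$. The construction rests on a high energy bound for their Wick kernels, proved by an induction over scales and Lorentz boosts. For powers higher than four, no regularity independent of the order suffices.

## 1. Introduction

Perturbation theory on general curved space-times began with Brunetti and Fredenhagen [1, 2], who combined the method of Epstein and Glaser [3] with microlocal analysis. Hollands and Wald made the construction local and covariant, and reduced its ambiguity to finitely many constants at each order [4, 5, 6]. This is still the standard framework; see [7] for a recent review. It assumes a smooth metric and smooth coupling functions.

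The Cauchy problem of general relativity, however, naturally produces metrics of finite differentiability. Free fields on such backgrounds have been constructed and analysed [8, 9], with the adiabatic states of [10] replacing Hadamard states. We know of no published construction of the interacting fields, as operators, in this setting.

Why is it not enough to count derivatives in the smooth proof? Each multiplication of distributions uses up some regularity, so the count grows with the order. The loss can be real: for $\varphi^5$ it occurs already in Minkowski space (Section 8). To avoid it one must show that every renormalized product of $\varphi^4$ acts almost like an operator of order zero. The scaling degree says nothing about this. It describes small regions at a fixed energy, whereas here the region is fixed and the energy is large. Euclidean large momentum bounds [11] do not apply either, because the dangerous configurations consist of fast particles travelling along almost the same light ray.

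We prove the required bound, and with it renormalizability to all orders on space-times of one fixed class $C^{N_0}$. There are two mechanisms. Particles with different directions can meet in only a few small cubes, so one may pass to a smaller scale at a bounded cost. Nearly collinear particles are slowed down by a boost, and the curvature stays bounded if the boost is accompanied by a dilation.

This alternative is modelled on the broad–narrow argument of Bourgain and Guth [12] and on Lorentz rescaling for the cone [13]. The behaviour of the curvature is the one behind Penrose's plane wave limit [14]. The comparison of Taylor polynomials in Section 5 follows the pattern of Hairer's reconstruction theorem [15]. The smooth theory [5] is used as an input.

## 2. Time-Ordered Products and the Main Theorem

Let $(\mathcal M,g)$ be globally hyperbolic and four-dimensional. Let $\varphi$ be the free field of $P=\square_g+m^2+\xi\,\mathrm{Scal}_g$, with commutator $i\Delta$. We write $T^j(f_1,\dots,f_n)$ for the time-ordered product of the powers $\varphi^{j_i}$ smeared with the $f_i$. The basic requirements are the following.

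- **(P1)** $T^j$ is multilinear and symmetric, $T^1=\varphi$, and an entry with $j_i=0$ gives the factor $\int f_i$.
- **(P2)** If the supports of the $f_i$, $i\in I$, do not meet the past of the other supports, then $T=T_I\,T_{I^c}$.
- **(P3)** The formal S-matrix generated by the $T^j$ is unitary for real couplings.
- **(P4)** For smooth $h$, $\ [T^j(f_1,\dots,f_n),\varphi(h)]=i\sum_l j_l\,T^{j-e_l}(\dots,f_l\,\Delta h,\dots)$.

For a smooth metric and a quasi-free Hadamard state $\omega$, (P4) gives the Wick expansion
$$T^j(F)=\sum_{a\le j}\binom ja\,t^a\big(F:\!\varphi^{j_1-a_1}\otimes\dots\otimes\varphi^{j_n-a_n}\!:\big),\qquad t^a=\omega(T^a).\tag{1}$$

We fix a Hollands–Wald prescription on smooth space-times. Besides (P1)–(P4) it has three further properties.

- **(P5)** It is covariant under isometric embeddings with causally convex image.
- **(P6)** Let $T_\ell$ be the prescription of $(e^{-2\ell}g,e^\ell m)$, carried over to $(g,m)$ by giving $\varphi$ dimension one. Then $T^j_\ell$ is a polynomial in $\ell$, of degree bounded in terms of $j$.
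- **(P7)** Let $(g_\tau,m^2_\tau)$ be a smooth curve. Suppose that every covector in the wave front set of the two-point function, on $\mathbb R\times\mathcal M^2$, has its $\mathcal M^2$-component in the Hadamard cone. Then every covector in the wave front set of $t^a(\tau,x)$ has a nonzero $\mathcal M^n$-component. This component is a sum of covectors parallel along null geodesics joining the points, each entering with opposite signs at its two ends.

These are among the axioms T1–T9 of [5], where existence is proved. That proof is written out for $m=0$. Its extension to $m>0$ is stated there and used in [6]. A reader who wishes to rely only on the written case may set $m=0$ below and put the mass into the interaction.

**1. Theorem.** *There is an absolute integer $N_0$ with the following property. Every globally hyperbolic four-dimensional space-time with a metric of class $C^{N_0}$ has admissible states (Definition 10). The Fock space of each such state contains a dense domain $\mathcal D$, including the vacuum, on which there are operators*
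$$T^j(f_1,\dots,f_n):\mathcal D\to\mathcal D,\qquad n\ge1,\quad j_i\le4,\quad f_i\in C^{30}_c(\mathcal M),$$
*satisfying* (P1)–(P4). *All their correlation functions are continuous in the $f_i\in C_c^{30}$. They are the limits of the Hollands–Wald correlation functions along every approximating sequence of smooth metrics and states.*

The algebraic adiabatic limit of [1, Section 4] uses only causal factorization and unitarity. It therefore gives the local algebras of the interacting model with constant coupling, as formal power series, on all these space-times.

## 3. Plane Waves and Wick Kernels

Until Section 7 all metrics and couplings are smooth. Our aim is to obtain constants that depend on a fixed number of their derivatives.

Let $\eta$ be the Minkowski metric, $B_r$ the Euclidean ball, and $O=\{2|x^0|+|\mathbf x|<20\}\supset B_8$. Fix $\beta\in C_c^\infty(B_{40})$ equal to $1$ on $B_{30}$. A *background* is a metric $g$ on $\mathbb R^4$, equal to $\eta$ outside $B_{40}$, together with a mass term $m^2\beta$. It belongs to $\mathcal G_\delta$ if
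$$\|g-\eta\|_{C^N}\le\delta,\qquad m^2\le\delta,\qquad|\nabla^i\mathrm{Riem}|\le\delta\ \text{ on }B_2\text{ for }i\le N .$$
Norms refer to coordinate components. For small $\delta$ the set $O$ is causally convex, and we apply the smooth theory to $(O,g)$.

Let $\mathcal C=\mathcal C_+\cup\mathcal C_-$ be the flat null cone of covectors, with its invariant measure $dk$. Let $u_k$ be the solution of $Pu=0$ that equals $e^{ik\cdot x}$ in the far past. Then
$$W_g(x,y)=\int_{\mathcal C_+}\overline{u_k(x)}\,u_k(y)\,dk$$
is the two-point function of a quasi-free Hadamard state.

**2. Lemma.** *The integer $N$ can be fixed so that the following holds for small $\delta$.*

(i) *On $B_{40}$ we have $u_k=e^{iS_k}\mu_k$, with $S_k$ real and homogeneous of degree one in $k$, and*
$$\|S_k-k\cdot x\|_{C^{200}}\lesssim\delta|k|,\qquad\|\mu_k\|_{C^{200}}\lesssim1 .$$
*The derivative of $u_k$ with respect to $g$, in a direction $\dot g$, has the same form with an amplitude $O(\langle k\rangle\|\dot g\|_{C^N})$. On $C^\infty$-bounded sets of backgrounds, $S_k/|k|$ and $\mu_k$ are $C^\infty$-bounded.*

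(ii) *For $|k|\ge1$, the functions $(S_k-k\cdot x)/\delta$ and $\mu_k$ obey the symbol estimates of orders $1$ and $0$, for up to $200$ derivatives in each of $x$ and $k$. For $\mu_k$ this holds up to a remainder $O(|k|^{-400})$ in $C^{200}$.*

(iii) *The map $\psi\mapsto\int\psi(k)u_k\,dk$ is bounded from $L^2(\langle k\rangle^{2s}dk)$ to $H^{1/2+s}(B_{40})$ for $|s|\le\frac12$.*

*Proof.* This is geometrical optics. Solve the eikonal equation with $S_k=k\cdot x$ in the past; for small $\delta$ there are no caustics in $|x^0|\le40$. Solve a fixed large number of transport equations, and remove the error by the energy inequality. Each of these finitely many steps, and its first variation in $g$, involves finitely many derivatives of $g$. On $C^\infty$-bounded sets one may take arbitrarily many steps. For $|k|\le1$, and for (iii), the energy inequality alone suffices. ∎

We fix such an $N>300$ and put $N_0=N+2$. The lemma does not use the curvature condition, so it also holds on segments between backgrounds. Along a smooth curve of backgrounds the full expansion represents $W_g$ as an oscillatory integral with phase $S_k(y)-S_k(x)$. This verifies the hypothesis of (P7).

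Let $\vartheta(x^0)$ rise from $0$ to $1$ in $[-1,1]$. Let $\zeta(\mathbf x)$ equal $1$ for $|\mathbf x|\le6$ and $0$ for $|\mathbf x|\ge7$, and put $Z=\zeta[P,\vartheta]$. By finite propagation speed, every solution $u$ on $O$ equals $\pm\Delta Zu$ on $B_1$. Expressing $\Delta$ through $W_g$ gives
$$u=\int_{\mathcal C}u(h_k)\,u_k\,dk\quad\text{on }B_1,\qquad h_k=\pm iZ^tu_{-k}.\tag{2}$$
The sign depends on the half of the cone, and $h_k$ is supported in $B_8$.

We shall magnify small regions. Let $A$ be a matrix that preserves time orientation, with $A^t\eta A=r^2\eta$ and $\|A\|\le\varepsilon_0$. Here $\varepsilon_0\le1/100$ is a sufficiently small absolute constant. For $|y|\le3/2$ we use two kinds of substitution:

- *affine:* $\iota(z)=y+\varepsilon z$, with $A=\varepsilon\mathbf 1$;
- *geodesic:* $\iota(z)=\exp_y(eAz)$, where $e=\mathbf 1+O(\delta)$ is an orthonormal frame at $y$.

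In the geodesic case $\delta$ is always taken small in dependence on $A$. The new background is $\tilde g=\eta+\beta(r^{-2}\iota^*g-\eta)$, with mass $rm$. For affine substitutions $\tilde g\in\mathcal G_{C\delta}$.

Let $R\psi$ be the coefficient function (2), relative to $\tilde g$, of the solution $r\int\psi(k)\,u_k\circ\iota\,dk$. Passing to the variable $\kappa=A^tk$ and dividing $\psi$ by $r$ is unitary. After this identification, $R$ has the kernel
$$R(k',\kappa)=v_\kappa(\tilde h_{k'}),\qquad v_\kappa=u_k\circ\iota .$$

**3. Lemma.** *Let $0<c\le\frac12$, and let $\delta$ be small in dependence on $c$.*

(i) *The function $w=W_{\tilde g}-r^2\iota^*W_g$ is bounded in $C^{150}(B_8^2)$.*

(ii) *$|R(k',\kappa)|\lesssim\langle\kappa\rangle$ everywhere. In the far region $|k'-\kappa|\ge c|\kappa|$ we have $|R(k',\kappa)|\lesssim\langle k',\kappa\rangle^{-150}$.*

(iii) *The norm of $R$ on $L^2(\mathcal C)$ is bounded by an absolute constant.*

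(iv) *For affine substitutions all this is uniform in $\varepsilon$, and on $C^\infty$-bounded sets $150$ may be replaced by any number. If $g$ changes by $\rho$ in $C^N$, the changes of $w$ and $R$ obey* (i) *and* (ii) *with an extra factor $\rho/\varepsilon$, and with $\langle\kappa\rangle^2$ in place of $\langle\kappa\rangle$.*

*Proof.* Up to constant phases, the $v_\kappa$ obey the bounds of Lemma 2(i) with absolute constants. The gradient of their phase is $\kappa+o(1)|\kappa|$ as $\delta\to0$. Integration by parts in $z$ proves (ii).

We have $r^2\iota^*W_g=\int_{\mathcal C_+}\bar v_\kappa\otimes v_\kappa\,d\kappa$. Hence the localized Fourier transforms of both terms of $w$ are $O(\langle q,q'\rangle^{-190})$ outside the set $q_0<0<q_0'$. The two terms have the same antisymmetric part on $O$, so $w$ is symmetric. Its Fourier transform therefore decays at this rate everywhere, which proves (i).

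The kernel of $RR^*$ is twice the symmetric part of $W_{\tilde g}-w$, evaluated on $\tilde h_{k'}$ and $\overline{\tilde h_{k''}}$. The first term is bounded by Lemma 2(iii) and its dual. The second is Hilbert–Schmidt by (i). This gives (iii).

For (iv), repeat these arguments for the derivative along the segment between the two metrics, and use $\langle k\rangle\le\langle\kappa\rangle/\varepsilon$. ∎

We now define the objects to be estimated. A *type* consists of $n$ vertices, a multi-index $a$, and $p$ legs. The leg $l$ is attached to a vertex $i(l)$, and $a_i$ plus the number of legs at $i$ is at most $4$. The legs are divided into a group $+$ and a group $-$.

A *datum* is $b=(g,f_1,\dots,f_n)$ with $g\in\mathcal G_\delta$, $f_i\in C^\infty_c(B_1)$ and $\|f_i\|_{C^{30}}\le1$. Bounded factors in the couplings will be ignored. For solutions $u_1,\dots,u_p$ put, in the state $W_g$,
$$K[b](u_1,\dots,u_p)=t^a\Big(\prod_if_i(x_i)\prod_lu_l(x_{i(l)})\Big).$$
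Inserting the waves $u_{k_l}$ gives the *Wick kernel* $K(k_1,\dots,k_p)$.

The *proper half* for a leg of the group $\pm$ is $\mathcal C_\pm$. Let $\mathcal H_\pm$ be $L^2(\mathcal C)$, with the measure multiplied by $\langle k\rangle^{64}$ on the improper half. We regard $K$ as a bilinear form on $\mathcal H_+^{\otimes p_+}\times\mathcal H_-^{\otimes p_-}$, with Hilbert tensor products, and use two norms.

- $\|K\|_E$ is the norm of its restriction to $|k_l|\le E$ for all $l$.
- $\|K\|_{E,c}$ is the supremum of the norms of its restrictions to product sets $X_1\times\dots\times X_p$ on which $|k_l|\le E$ and $|\sum_lk_l|\ge cE$.

The second norm measures the violation of momentum conservation. Both include a supremum over $\ell\in[0,1]$. By (P6), shifting $\ell$ by $\log r$ costs at most a power of $|\log r|$.

A *reference* for $b$ is a datum $b^\circ$ with the same mass, taken from a fixed $C^\infty$-bounded set, whose metric is required to satisfy $\|g^\circ-\eta\|_{C^{N+2}}\le\delta$. Then $g^\circ\in\mathcal G_{C\delta}$. Its distance from $b$ is
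$$\rho=\|g-g^\circ\|_{C^N}+\sum_i\|f_i-f_i^\circ\|_{C^{30}}\lesssim 1 .$$
The *trivial reference* $(\eta,0,\dots,0)$ is always available.

**4. Theorem.** *For every type and all $\gamma,c\in(0,1)$ there is $\delta>0$ such that, for $E\ge1$ and every $M$,*
$$\|K[b]\|_E\lesssim E^\gamma,\tag{A}$$
$$\|K[b]-K[b^\circ]\|_E\lesssim\rho\,E^{7+\gamma},\tag{B}$$
$$\|K[b]\|_{E,c}\lesssim E^{-M}+\rho\,E^{-8+\gamma}.\tag{C}$$
*The constants are uniform in $b$, $b^\circ$ and $E$.*

The exponents do not depend on $n$. The proof occupies the next three sections. It is an induction over the types, ordered lexicographically by $(n,|a|+p)$. From now on we assume the theorem for all lower types. Two elementary devices will recur.

*Covering.* Restrict the momenta of the two groups to two sets, so that $|k_l|\le E$ and $|\sum k_l|\ge2cE$. The resulting piece of $K$ has norm $\lesssim\|K\|_{E,c}$. To see this, divide the range of each leg into boundedly many sets of diameter $cE/p$.

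*Absorption.* For fixed $k_l$, the wave $u_{k_l}$ can be included in the coupling at the cost $\langle k_l\rangle^{30}$. This lowers the type. By the Cauchy–Schwarz inequality in $k_l$, a leg can be removed in this way in three cases: it is confined to a bounded set, it is confined to the improper half, or it is composed with a kernel $O(\langle k',\kappa\rangle^{-150})$.

## 4. The Inductive Step up to the Diagonal

Choose $\chi\in C_c^\infty(B_{1/4})$ whose translates over a lattice sum to $1$. Choose $\chi'\in C_c^\infty(B_{1/2})$ equal to $1$ on $B_{1/3}$. Both take values in $[0,1]$.

Given $A$, put $y_\alpha=A\alpha$ for those lattice points $\alpha$ for which $y_\alpha+AB_{1/4}$ meets $B_1$. Multiply $f_1$ by $\chi(A^{-1}(x-y_\alpha))$, and the other couplings by $\chi'(A^{-1}(x-y_\alpha))$. Call the tensor product of these functions $F_\alpha$. A substitution $\iota_\alpha$ centred at $y_\alpha$ turns them and $g$ into a datum $b_\alpha$. Its couplings are bounded in $C^{30}$ by an absolute constant.

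Define $\mathcal L[b]$ by
$$K[b](u_1,\dots,u_p)=r^{d}\sum_\alpha K[b_\alpha](ru_1\circ\iota_\alpha,\dots,ru_p\circ\iota_\alpha)+\mathcal L[b](u_1,\dots,u_p),\tag{3}$$
where $K[b_\alpha]$ is taken at the parameter $\ell-\log r$, and
$$d=4n-|a|-p\ge0 .$$
The inequality $d\ge0$ is our only use of power counting.

**5. Lemma.** *For fixed $A$, the remainder $\mathcal L$ satisfies* (A). *For the affine substitution with $\varepsilon=\varepsilon_0$ it also satisfies* (B) *and* (C).

*Proof.* There are two kinds of terms.

*Change of state.* By (P5) and (P6), the contribution of $F_\alpha$ to $K[b]$ would be exactly the $\alpha$-th term of (3) if the two states agreed. They differ by the function $w$ of Lemma 3. By (1), the discrepancy is a finite sum of kernels with $|a'|<|a|$, in which $F_\alpha$ is multiplied by factors $w(x_i,x_{i'})$.

Expand these factors, after a cutoff, in Fourier series. The series converge absolutely with respect to the $C^{30}$ norms in the separate variables, so (A) follows by induction.

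For (B) and (C) write $w=w^\circ+(w-w^\circ)$. By Lemma 3(iv), $w^\circ$ is an absolutely summable combination of tensor products of functions from a $C^\infty$-bounded set. Terms containing only $w^\circ$ are thus covered by the induction hypothesis. Every other term carries a factor $\rho$. To it we apply (A), or (C) with the trivial reference.

*Separated points.* The function $\bigotimes f_i-\sum F_\alpha$ vanishes in a fixed neighbourhood of the diagonal. On its support, one of the functions $x^0$, $x^0+x^i/4$ $(i=1,2,3)$ separates the points into two sets with a definite gap. These functions have spacelike level sets.

After a fixed finite partition of unity in each variable, (P2) and Wick's theorem therefore reduce this contribution to a finite sum of terms
$$\int_{\mathcal C_+^{\,h}}K'(k',-q)\,K''(k'',q)\,dq .\tag{4}$$
Here $h$ is the number of contractions, and $K'$, $K''$ have fewer than $n$ vertices. Put the legs $-q$ into the group $-$ of $K'$, and the legs $q$ into the group $+$ of $K''$. Then (4) is a composition $(K'\otimes1)(1\otimes K'')$ of operators, and norms multiply.

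Split the integral into the part $\max|q_i|\le C_1E$ and dyadic parts $\max|q_i|\sim\lambda\ge C_1E$, with $C_1$ large. All the $q_i$ lie in the same half cone. So on a dyadic part the total momentum of each factor has size $\gtrsim\lambda$, and by covering, (C) applies to both factors.

For (A), the first part is $O(E^{2\gamma})$ and the dyadic parts are $O(\lambda^{-16+2\gamma})$.

For (B), replace one factor at a time by its reference. The first part gives $\rho E^{7+2\gamma}$, and the dyadic parts give $\rho\lambda^{7+\gamma}\lambda^{-8+\gamma}$.

For (C), apply (C) to one factor and (A) to the other. On the dyadic parts this can be done at once. On the first part, divide the ranges of all legs into sets of diameter much smaller than $cE$. On each resulting product set, one of the two factors has total momentum at least $cE/4$ throughout.

Since $\gamma$ is arbitrarily small in the induction hypothesis, all the sums converge and give the stated bounds. ∎

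## 5. Scaling towards the Diagonal

In this section we prove (B) and (C). We iterate (3) with the affine substitution $\varepsilon=\varepsilon_0$. After $J$ steps there are *cells* $Q$ of size $\varepsilon=\varepsilon_0^J$, with substitutions $z\mapsto y_Q+\varepsilon z$, data $b_Q$ and operators $R_Q$. For the initial cell, $R_Q=1$. Stopping at size $\varepsilon_*$ gives
$$K[b]=\sum_{\varepsilon>\varepsilon_*}\sum_Q\varepsilon^d\,\mathcal L[b_Q]\circ R_Q^{\otimes p}+\sum_{Q\text{ of size }\varepsilon_*}\varepsilon_*^d\,K[b_Q]\circ R_Q^{\otimes p}.\tag{5}$$

There are at most $\varepsilon^{-5}$ cells of size $\varepsilon$, because $\varepsilon_0$ is small. Together with the shift of $\ell$, summing over them costs $O(\varepsilon^{-6})$. The accumulated cutoffs in $b_Q$ form a $C^\infty$-bounded set. Indeed they are products of functions bounded by $1$ whose derivatives decrease geometrically.

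For $\varepsilon<1$, let $\pi_Q$ denote the Taylor polynomial of degree $29$ at $y_Q$, and define the *improved reference*
$$b_Q^*=\big(b^\circ+\pi_Q(b-b^\circ)\big)_Q .$$
For the initial cell put $b^*_Q=b^\circ$. These are references, with $C\delta$ in place of $\delta$, and they lie in one $C^\infty$-bounded set. Taylor's formula gives
$$\operatorname{dist}(b_Q,b_Q^*)\lesssim\rho\,\varepsilon^{30},\qquad(b^*_Q)_{Q'}-b^*_{Q'}=O(\rho\,\varepsilon^{30})\ \text{ in }C^\infty,\tag{6}$$
where $Q'$ is any cell obtained from $Q$ in one step. The second estimate holds in every seminorm because, apart from cutoffs, it concerns polynomials of bounded degree.

**6. Lemma.** (i) *Let $p=0$. On $C^\infty$-bounded sets of data $K$ is bounded, and it changes by $O(\tau)$ when the metric and the couplings change by $O(\tau)$ in $C^\infty$.*

(ii) *Given $c$ and $M$, we have $\|K[b_Q^*]\|_{\lambda,c}\lesssim\lambda^{-M}$ for all sufficiently small cells, provided $\delta$ is small in dependence on $c$.*

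*Proof.* We use the general curve lemma [16, 12.2]: if smooth curves in a Fréchet space converge to a point faster than any power of their index, then short pieces of all of them lie on one smooth curve, within a compact parameter interval.

By (P7), $t^a$ is a smooth distribution-valued function along every smooth curve of backgrounds. Suppose that its derivatives at $g_\nu$ in the directions $\dot g_\nu$, evaluated on $F_\nu$, were unbounded, although the three sequences are $C^\infty$-bounded. Pass to a subsequence such that $g_\nu$ converges fast and the derivatives exceed $4^\nu$. A smooth curve through the $g_\nu$ with velocities $2^{-\nu}\dot g_\nu$ then gives a contradiction. The same argument shows that $t^a$ itself is bounded. This proves (i).

As $\varepsilon\to0$, every limit point of the metrics $g_Q^*$ is constant on $O$. For such a metric the covectors in (P7) have sum zero. Wave front sets are closed. Hence, along a smooth curve and near such a limit point, the localized Fourier transform of $t^a$ decays rapidly and uniformly on any cone $|\sum q_i|\ge c'|q|$. By the curve lemma, the decay of each fixed order is uniform over all sufficiently small cells.

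By Lemma 2, the localized Fourier transform of $\prod_lu_{k_l}(x_{i(l)})$ decays rapidly outside an $O(\delta\lambda)$-neighbourhood of the point $q_i=\sum_{i(l)=i}k_l$. If $|\sum k_l|\ge c\lambda$, this neighbourhood lies in one of the cones just considered. Elsewhere the transform of $t^a$ is polynomially bounded, by (i). So $K$ is pointwise $O(\lambda^{-M'})$ for any prescribed $M'$, which proves (ii). ∎

**Kernels without legs.** Let $p=0$ and $D_Q=K[b_Q]-K[b_Q^*]$. Apply (3) to both terms. Lemma 5, Lemma 6(i) and (6) give
$$D_Q=\varepsilon_0^{\,d}\sum_{Q'}D_{Q'}+O(\rho\,\varepsilon^{30}).$$
By iteration,
$$|K[b]-K[b^\circ]|\lesssim\rho\sum_\varepsilon\varepsilon^{24}+\varepsilon_*^{-6}\max_{Q\text{ of size }\varepsilon_*}|D_Q| .$$
For each fixed smooth $b$ we have $b_Q-b_Q^*=O(\varepsilon^{30})$ in $C^\infty$, with constants depending on $b$. By Lemma 6(i) the last term tends to zero as $\varepsilon_*\to0$, and these constants disappear with it. This proves (B). The trivial reference gives (A), and (C) is empty.

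From now on $p>0$.

**The operators $R_Q$.** They are uniformly bounded on $\mathcal H_\pm$. Indeed, the far part is Hilbert–Schmidt, even with the weights. The remaining part is bounded on $L^2$ by Lemma 3(iii). It preserves the two halves, and it changes $|\kappa|\le|k|$ by at most a factor $2$.

Let $\varepsilon E\ge1$. An output of size $\lambda\ge2\varepsilon E$ from an input $|k|\le E$ comes from the far part, and the corresponding operator has norm $O(\lambda^{-100})$. Decomposing dyadically in the largest output gives, for any kernel $G$ and $0\le\sigma\le8$,
$$\|G\|_\lambda\le\lambda^\sigma\ \text{ for all }\lambda\ge1\quad\Longrightarrow\quad\|G\circ R_Q^{\otimes p}\|_E\lesssim(\varepsilon E)^\sigma .\tag{7}$$
If one factor is replaced by the difference $R_Q-R^\circ_Q$ of the operators for $g$ and $g^\circ$, the bound acquires the factor $\rho\,\varepsilon^{-1}(\varepsilon E)^4$. This is the Hilbert–Schmidt bound from Lemma 3(iv).

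**Proof of (B).** Subtract the identities (5) for $b$ and $b^\circ$, with $\varepsilon_*\sim1/E$. By Lemma 5 and (7), the terms with $\mathcal L$ contribute at most
$$\sum_{\varepsilon>\varepsilon_*}\varepsilon^{-6}\rho\,\big[(\varepsilon E)^{7+\gamma}+\varepsilon^{-1}(\varepsilon E)^{4+\gamma}\big]\lesssim\rho E^{7+\gamma}.$$

In the smallest cells $|\kappa|\lesssim1$, and we absorb all the waves $v_\kappa$ into the couplings. They are bounded in $C^{30}$. The reference waves are bounded in $C^\infty$, and the two differ by $O(\rho/\varepsilon_*)$. The case $p=0$ now bounds this contribution by $\rho\,\varepsilon_*^{-7}\lesssim\rho E^7$. ∎

In particular, the trivial reference gives the preliminary bound $\|K\|_E\lesssim E^{7+\gamma}$.

**Proof of (C).** We may assume that $E$ is large. Use (5) with $\varepsilon_*\sim E^{-1/2}$, and put $\lambda=\varepsilon E$. Then $\lambda\gtrsim E^{1/2}\gtrsim1/\varepsilon$.

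Let $\prod X_l$ be a product set as in the definition of $\|K\|_{E,c}$. Let $X'_l$ be the $c\lambda/2p$-neighbourhood of $\varepsilon X_l$. The part of $R_Q$ that maps $X_l$ outside $X_l'$ lies in a far region, with $|k'|+|\kappa|\gtrsim\lambda$. By Lemma 3(iv) its norm is $O(\lambda^{-M'}+\rho\,\varepsilon^{-1}\lambda^{-100})$ for every $M'$, even with an extra weight $\langle k'\rangle^8$. In view of the preliminary bound and (7), all terms containing such a part add up to $O(E^{-M}+\rho E^{-8})$.

The other terms are controlled by the norms $\|\cdot\|_{2\lambda,c/4}$, which we estimate with the improved references. By Lemma 5 and (6), the cells of size $\varepsilon>\varepsilon_*$ contribute
$$\varepsilon^{-6}\big(\lambda^{-M'}+\rho\,\varepsilon^{30}\lambda^{-8+\gamma}\big).$$
These terms sum to the required bound. By (B) and Lemma 6(ii), the smallest cells contribute
$$\varepsilon_*^{-6}\big(\lambda^{-M'}+\rho\,\varepsilon_*^{30}\lambda^{7+\gamma}\big)\lesssim E^{-M}+\rho E^{-8+\gamma}.\qquad∎$$

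## 6. Boosts and the High Energy Bound

It remains to lower the exponent from $7+\gamma$ to $\gamma$. We now use geodesic substitutions, because they preserve the class of backgrounds without any loss in $\delta$ or $N$.

**7. Lemma.** *For a geodesic substitution, $g\in\mathcal G_\delta$ implies $\tilde g\in\mathcal G_\delta$.*

*Proof.* The singular values of $A$ are $\|A\|,\,r,\,r,\,r^2/\|A\|$. So $A$ acts on bivectors with norm $r\|A\|$. For small $\delta$ we have $\iota(B_{40})\subset B_2$ and $d\iota=A(\mathbf 1+o(1))$. The curvature tensor is antisymmetric in two pairs of indices. Hence the metric $r^{-2}\iota^*g$ satisfies, on $B_{40}$,
$$|\nabla^i\mathrm{Riem}|\le C\,r^{-2}(r\|A\|)^2\|A\|^i\delta\le C\varepsilon_0^2\,\delta,\qquad i\le N,$$
with $C$ independent of $A$.

The $z$ are normal coordinates, and in normal coordinates such bounds control the metric (compare [17]). To see this in any signature, let $\varpi$ be the radially parallel coframe, which is close to $dz$, and $\Gamma$ its connection form. They satisfy
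$$\Gamma_\mu(z)=\int_0^1\tau z^\nu\,\mathrm{Riem}(\varpi_\nu,\varpi_\mu)(\tau z)\,d\tau,\qquad\varpi_\mu(z)=\partial_\mu z+\int_0^1\tau\,\Gamma_\mu(\tau z)z\,d\tau .$$
The $i$-th derivatives of the frame components of the curvature involve its covariant derivatives up to order $i$, and derivatives of $\varpi$ and $\Gamma$ of lower order. Differentiate the two equations $i$ times. The terms of top order that return to the right-hand side carry a small curvature factor and can be absorbed.

Induction on $i$ gives $\|\tilde g-\eta\|_{C^N}\le C\varepsilon_0^2\delta$. Since $\varepsilon_0$ is small, $C\varepsilon_0^2\le1$. ∎

The next lemma counts the regions in which a set of fast particles can all be present. Consider the legs of one group. Distinguish one or two of them, and assign to each a spherical cap of null directions. Call $\alpha$ and $\alpha'$ *linked* if, for each distinguished leg, the boxes $y_\alpha+AB_9$ and $y_{\alpha'}+AB_9$ are met by a common straight line of direction $\eta^{-1}k$, with $k$ in the doubled cap.

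**8. Lemma.** *Suppose that every $\alpha$ is linked to at most $D$ indices. Let $\Psi$ be supported where all legs lie in the proper half, with $|k_l|\ge\Lambda$, and the distinguished legs lie in their caps. For small $\delta$ and large $\Lambda$,*
$$\sum_\alpha\big\|(R_\alpha\otimes\dots\otimes R_\alpha)\Psi\big\|^2_{L^2}\le CD\,\|\Psi\|^2,$$
*where $C$ depends only on the number of legs.*

*Proof.* For each distinguished leg choose a symbol $0\le\Pi_l\le1$. It equals $1$ on the range of that leg, and is supported in $|k|\ge\Lambda/2$ and inside the doubled cap. For the other legs put $\Pi_l=1$. It suffices to bound the operator matrix
$$G_{\alpha\alpha'}=\bigotimes_lR_\alpha\Pi_l^2R_{\alpha'}^* .$$
By Lemma 3(iii), every entry has norm at most $C$.

Suppose that $\alpha$ and $\alpha'$ are not linked because of the leg $l$. The $l$-th factor is obtained, through (2), from
$$\int\Pi_l(k)^2\,u_k(x)\,\overline{u_k(x')}\,dk,\qquad x\in\iota_\alpha(B_8),\quad x'\in\iota_{\alpha'}(B_8).$$
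The flat phase $k\cdot(x-x')$ is stationary on $\mathcal C$ only if $x-x'$ is parallel to $\eta^{-1}k$. This is excluded, so for small $\delta$ the true phase is not stationary either. By Lemma 2(ii) and integration by parts in $k$, the integral is $O(\Lambda^{-1})$ in $C^2$. By Lemma 2(iii), so is the norm of the factor.

There are finitely many indices. For large $\Lambda$ the unlinked entries are therefore negligible, and Schur's test gives the claim. ∎

**Proof of (A).** Let $\Theta(E)$ be the supremum of $\|K[b]\|_E$ over all data with $g\in\mathcal G_\delta$. It is finite by the preliminary bound. We shall choose small numbers $\theta,\varepsilon,\delta$ and then a large number $\Lambda$, in this order. The letter $C$ denotes constants independent of all four. Error terms $O(E^\gamma)$ may depend on them.

By absorption we may assume, up to $O(E^\gamma)$, that all legs lie in their proper halves and have $|k_l|\ge\Lambda$. The total momenta
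$$k_+=\sum_{l\in+}k_l,\qquad k_-=-\sum_{l\in-}k_l$$
then lie in the closed forward cone.

Divide their range into cubes of side $\theta^5E$. By (C) and covering, the pairs of non-adjacent cubes contribute $O(1)$. By orthogonality, the equal or adjacent pairs contribute at most $3^4$ times the largest norm of one such pair. Fix one of these pairs, and let $\bar k$ be the centre of its first cube.

We shall apply (3) to pieces of this pair, with a matrix $A$ such that $|A^tk_l|\le E'/2$ for all legs. Any output of $R_\alpha$ in the improper half, or above $E'$, comes from the far region and can be absorbed. Lemmas 5, 7 and 8 and the Cauchy–Schwarz inequality in $\alpha$ therefore bound the piece by
$$CD\,|\log r|^C\,\Theta(E')+O(E^\gamma),\tag{8}$$
provided the link number is at most $D$ for both groups. There are three cases.

*Small momentum: $|\bar k|\le\theta E$.* Every leg has $|k_l|\le C\theta E$, so the norm is at most $\Theta(C\theta E)$.

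*Almost null momentum: $|\bar k|>\theta E$, and $\bar k$ is within $\theta^4E$ of a null ray $\mathbb R_+(1,\mathbf n)$.* Let $\phi_l$ be the angle between $\mathbf n$ and the spatial part of $\pm k_l$. In each group,
$$\sum|k_l|(1-\cos\phi_l)\le C\theta^4E,\qquad\sum|k_l|\ge\theta E/2 .$$
For small $\theta$, each group therefore has a leg with $\phi_l\le\theta$. Split according to the first such leg in each group. This gives at most $p^2$ pieces.

Let $A$ be the symmetric matrix that acts as
$$\varepsilon_0\ \text{ on }(1,-\mathbf n),\qquad\varepsilon_0\theta\ \text{ on the transverse plane},\qquad\varepsilon_0\theta^2\ \text{ on }(1,\mathbf n).$$
Then $r=\varepsilon_0\theta$ and $|A^tk_\pm|\le C\theta^2E$. The vectors $\pm A^tk_l$ of a group lie in the forward cone and sum to $A^tk_\pm$. Hence each has size at most $C\theta^2E$.

A unit vector $v$ parallel to $\eta^{-1}k$, with $k$ in the doubled cap, satisfies $|A^{-1}v|\le C$. So linked indices have $|\alpha-\alpha'|\le C$. Thus (8) holds with $D\le C$ and $E'\le C\theta E$.

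*Timelike momentum: all remaining pairs.* Now $k_\pm$ have distance at least $\theta^4E/2$ from the null cone. Each group must contain two legs whose directions differ by at least $\theta^5$. Split into a number of pieces that depends only on $\theta$, such that on each piece two specified legs of each group lie in specified caps of radius $\theta^5/20$. The doubled caps are then separated.

Take $A=\varepsilon\mathbf 1$. If two boxes of size $\varepsilon$ are met by common lines in both of these directions, their distance is $O(\varepsilon\theta^{-5})$. Thus (8) holds with $E'=2\varepsilon E$ and with a number $D$ that is independent of $\varepsilon$.

Only finitely many matrices $A$ occur, independently of $E$. For large $E$ we have obtained
$$\Theta(E)\le C|\log\theta|^C\,\Theta(C\theta E)+C_\theta|\log\varepsilon|^C\,\Theta(2\varepsilon E)+O(E^\gamma).$$
Choose $\theta$ so that $C|\log\theta|^C(C\theta)^\gamma\le\frac14$. Then choose $\varepsilon$ so that $C_\theta|\log\varepsilon|^C(2\varepsilon)^\gamma\le\frac14$. Finally choose $\delta$ and $\Lambda$ as the lemmas require.

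The supremum of $E^{-\gamma}\Theta(E)$ over any bounded interval is now at most half of itself plus a fixed constant. This proves (A) and completes the proof of Theorem 4. ∎

## 7. Operators on Space-Times of Finite Regularity

We first pass to the limit in the kernels.

**9. Lemma.** *Let $\delta$ be small. Let $b_\nu$ be data with a fixed mass, whose metrics converge in $C^N$ and whose couplings converge in $C^{30}$. Then the kernels $K[b_\nu]$ converge pointwise, and boundedly on bounded sets. The limit depends only on the limit of the data.*

*Proof.* The waves converge in $C^{30}$, so by absorption it suffices to treat $p=0$. We use the same induction as before, with the trivial reference. By (B) and (6), replacing $b_Q$ by $b_Q^*$ in the last sum of (5) causes a uniform error $O(\varepsilon_*^{24})$.

For fixed $\varepsilon_*$ the Taylor polynomials converge, and so does $K[b^*_Q]$, by Lemma 6(i). The terms $\mathcal L[b_Q]$ converge by the induction hypothesis. Indeed $w$ converges by Lemma 3(iv), and the Fourier series and the integrals (4) have uniformly small tails.

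Interlacing two sequences proves the last statement. ∎

The limit kernels satisfy (A), and (C) with the trivial reference.

Now let $(\mathcal M,g)$ be as in Theorem 1. A *chart of flatness $\delta$* is a smooth, time-orientation preserving embedding $\sigma:B_{41}\to\mathcal M$, with a scale $r>0$, such that $\sigma(O)$ is causally convex, $r^2m^2<\delta$, and
$$g_\sigma=\eta+\beta(r^{-2}\sigma^*g-\eta)$$
is closer than $\delta$ to $\eta$ in $C^{N+2}$. Every point is the centre of arbitrarily small and arbitrarily flat charts. The proof of Lemma 3(i) shows that the two-point functions belonging to two sufficiently flat charts differ, near any common point, by a function bounded in $C^{150}$.

**10. Definition.** A quasi-free state with two-point function $W$ is *admissible* if it has an *approximating sequence*. This consists of smooth metrics $g_\nu\to g$ in $C^{N_0}_{\rm loc}$, with light cones contained in those of $g$, and quasi-free Hadamard two-point functions $W_\nu\to W$, such that:

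(a) the maps $W_\nu:H_c^{s-1}\to H^s_{\rm loc}$ are uniformly bounded for $0\le s\le1$;

(b) in all sufficiently small and flat charts around any given point, the functions $w_\nu=r^2\sigma^*W_\nu-W_{(g_\nu)_\sigma}$ are bounded in $C^{100}(B_8^2)$.

**11. Lemma.** *Admissible states exist.*

*Proof.* We use the deformation argument of [18]. By [19] there is a smooth globally hyperbolic metric $g'$ with wider cones than $g$, and it has a smooth Cauchy temporal function $\tau$. Choose smooth $g_\nu\to g$ with narrower cones. Interpolate convexly between $g'$ for $\tau\le0$ and $g_\nu$ for $\tau\ge1$. The level sets of $\tau$ are spacelike Cauchy surfaces for all these metrics.

Take a quasi-free Hadamard state of $g'$. Propagate it to $\tau>1$ with the interpolating metric, and from there to all of $\mathcal M$ with $g_\nu$. The resulting $W_\nu$ are Hadamard. By energy estimates they converge, and they inherit (a) from the initial state.

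For (b), use charts in which $x^0$ is an affine function of $\tau$, and consider the following property of a level set. Near each pair of distinct points of it, $W_\nu$ is bounded in $H^{110}$; near each coinciding pair, $w_\nu$ is. This holds for $\tau<0$. The two-point function of a chart is itself bounded in $C^{150}$ near distinct points of a level set, by Lemma 2(ii) and integration by parts.

Take two points of a nearby level set. Their causal shadows on the given one are either disjoint or contained in a common chart. In the first case apply energy estimates to the bisolution $W_\nu$, and in the second to the bisolution $w_\nu$. The property passes to the new level set with no loss of derivatives. The step can be chosen uniformly on compact sets, so finitely many steps reach any point. Sobolev embedding gives (b). ∎

Write $\varphi=\varphi^++\varphi^-$ for the creation and annihilation parts of the field in an admissible state. By (a), $\varphi^-(x)\Psi$ is a Fock space valued function of class $H^{1/2}_{\rm loc}$ for every finite particle vector $\Psi$. Let $\mathcal F^s$ be the space of finite particle vectors for which it is of class $H^{1/2+s}_{\rm loc}$. We give each particle sector the corresponding seminorms, together with the Fock norm.

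Let the couplings be supported in $\sigma(B_1)$. Insert (2) into (1), and change the state in the coefficients $t^a$ as in Lemma 5. For a smooth metric this writes $T^j$ as a finite sum of monomials
$$\int K(k_1,\dots,k_p)\prod_{l\in+}\varphi^+(h_{k_l})\prod_{l\in-}\varphi^-(h_{k_l})\;dk .\tag{9}$$
By (b), each $K$ here is a uniformly and absolutely convergent combination of Wick kernels. By Lemma 9 these kernels have limits, for the metric $g$ and for couplings in $C^{30}_c$. We use (9) to define the *local products* in the limit.

**12. Lemma.** *Let $0<3\gamma<s\le1/20$. In a sufficiently flat chart, the monomial* (9) *maps $\mathcal F^s$ continuously into $\mathcal F^{s-3\gamma}$. Restricting it to $|k_l|\le E$ changes it by $O(E^{-\gamma})$. Both statements are uniform along an approximating sequence.*

*Proof.* We first remove the improper halves. For $k\in\mathcal C_+$, the operator $\varphi^-(h_k)$ annihilates a one-particle vector of norm
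$$W(h_k,\bar h_k)^{1/2}\lesssim\langle k\rangle^{-49}.$$
Here the chart's own two-point function is negligible by integration by parts, and $w$ is controlled by (b). By (a), the wave function of this vector is $O(\langle k\rangle^{-49})$ in $H^{1/2}_{\rm loc}$ and $O(\langle k\rangle)$ in $H^1_{\rm loc}$. By interpolation it is $O(\langle k\rangle^{-44})$ in $H^{1/2+s}_{\rm loc}$. The same holds for the vectors created with $k\in\mathcal C_-$.

Absorbing such a leg costs only $\langle k\rangle^{30}$. The integrals over improper legs therefore converge absolutely on $\mathcal F^s$, with tails $O(E^{-1})$. We may thus assume that all legs are proper.

By Lemma 2(iii) and duality, the annihilators map $\Psi\in\mathcal F^s$ to a function that is square integrable with the weight $\max\langle k_l\rangle^s$. By the same lemma and (a), the particles created from a function with weight $\max\langle k_l\rangle^{s'}$ have wave functions in $H^{1/2+s'}_{\rm loc}$.

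Decompose $K$ dyadically, according to the largest annihilated momentum $\lambda\ge1$ and the largest created momentum $\lambda'\ge1$. For $\lambda'\le C\lambda$ the block has norm $O(\lambda^\gamma)$, by (A). For $\lambda'>C\lambda$ it has norm $O(\lambda'^{-7})$, by (C) and covering. So $K$ is bounded from the weight $s$ to the weight $s-3\gamma$, and from the weight $3\gamma$ to the weight $0$. In both cases the tails are $O(E^{-\gamma})$.

The first bound controls the created particles. The second controls a spectator particle of frequency $q$, because $\langle q\rangle^{s-3\gamma}\langle k\rangle^{3\gamma}\le\langle q\rangle^s+\langle k\rangle^s$. ∎

**Proof of Theorem 1.** Consider a finite product of time-ordered products, with $n$ vertices in total. Choose $\gamma<1/(100n)$. Cover the supports by finitely many sets $\sigma(B_{1/2})$, with charts flat enough for Lemma 12 and all types with at most $n$ vertices.

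Every configuration of points that do not all coincide can be split causally, and this is an open condition. After a sufficiently fine partition of unity, repeated use of (P2) therefore writes the product as a finite sum of strings of at most $n$ local products. The same decomposition is valid for every $g_\nu$ with $\nu$ large, because its cones lie within those of $g$. By Lemma 12, each string can be applied to the vacuum $\Omega$, both for $g_\nu$ and for $g$.

Approximate the couplings in $C^{30}$ by smooth ones. We claim that the scalar products of the resulting vectors converge as $\nu\to\infty$. By Lemma 12 we may cut off all momenta at $E$, with a uniform error $O(E^{-\gamma})$. Wick's theorem then leaves finitely many integrals over bounded sets. Their integrands are products of kernels and of factors $W_\nu(h_k,h'_{k'})$. These converge boundedly, by Lemmas 2 and 9 and by (a). The claim follows.

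Formula (2) persists in the limit, so $T^1=\varphi$, and these vectors span a dense subspace $\mathcal D$. Their scalar products are limits of Hollands–Wald correlation functions. Hence the vectors do not depend on the charts or on the partition of unity, and every polynomial identity of the smooth theory holds between them.

In particular, the adjoint relation contained in (P3) shows that a vanishing linear combination of such vectors still vanishes after a further $T^j$ is applied. So the $T^j$ are well defined operators on $\mathcal D$, and they satisfy (P1)–(P4). Continuity in the couplings follows from the uniform bounds. Finally, by Lemma 9 the limit of (9) depends only on $g$ and $W$, and not on the approximating sequence. ∎

## 8. Powers Higher than Four

The condition $j_i\le4$ cannot be relaxed. For higher powers the continuity in Theorem 1 fails already for ordinary products, where no renormalization beyond normal ordering is involved.

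**13. Proposition.** *Let $j\ge5$, and let $\kappa$ be any positive integer. In the Minkowski vacuum, the $(2\kappa+2)$-point function of $:\!\varphi^j\!:$ is not bounded by a constant times $\prod\|f_i\|_{C^\kappa}$ on $C_c^\infty(B_1)$.*

*Proof.* Choose $f\in C^\infty_c(B_1)$ with $\hat f\ge0$ and $\hat f(0)>0$. Smear the two outer factors with $fe^{\pm2iEx^0}$, so that the right one supplies the energy $2E$ and the left one removes it. Smear the other factors with $f$. The product of the norms is $O(E^{2\kappa})$.

In momentum space every Wick graph gives a non-negative contribution. Keep only the ring in which consecutive vertices are joined alternately by $2$ and $j-2$ lines. Restrict the total momentum of each bundle of lines to a small fixed ball around $(E,\mathbf 0)$. There the phase space density of $h\ge2$ particles is $\gtrsim E^{2h-4}$ for large $E$. The ring therefore contributes at least a constant times
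$$E^{2(j-4)(\kappa+1)}\ge E^{2\kappa+2}.\qquad∎$$

## 9. Conclusions

The $\varphi^4$ model exists to all orders, as a theory of operators, on globally hyperbolic space-times of one fixed differentiability class. Its renormalization is the limit of the smooth covariant one, so no new counterterms appear. Among the powers of the field, those renormalizable by power counting are exactly those for which the regularity needed does not grow with the order.

The series remain formal, and we have not controlled the growth of the constants with $n$. We have also not computed $N_0$, which is determined by the one-particle estimates of Lemma 2 alone. Some questions suggest themselves:

(a) What is the least regularity of the metric and of the couplings?

(b) Can $E^\gamma$ in (A) be replaced by a power of $\log E$?

(c) Does the argument extend to Yukawa and gauge interactions?

## References

[1] R. Brunetti and K. Fredenhagen: *Interacting quantum fields in curved space: renormalizability of $\varphi^4$*, proceedings of "Operator Algebras and Quantum Field Theory" (Rome 1996); arXiv preprint, January 1997.

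[2] R. Brunetti and K. Fredenhagen: *Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds*, Comm. Math. Phys. **208** (2000), 623.

[3] H. Epstein and V. Glaser: *The role of locality in perturbation theory*, Ann. Inst. H. Poincaré A **19** (1973), 211.

[4] S. Hollands and R. M. Wald: *Local Wick polynomials and time ordered products of quantum fields in curved spacetime*, Comm. Math. Phys. **223** (2001), 289.

[5] S. Hollands and R. M. Wald: *Existence of local covariant time ordered products of quantum fields in curved spacetime*, Comm. Math. Phys. **231** (2002), 309.

[6] S. Hollands and R. M. Wald: *On the renormalization group in curved spacetime*, arXiv:gr-qc/0209029; and *Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes*, arXiv:gr-qc/0404074.

[7] K. Rejzner: *Algebraic quantum field theory*, arXiv:2610.37904.

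[8] G. Hörmann, Y. Sanchez Sanchez, C. Spreitzer and J. Vickers: *Green operators in low regularity spacetimes and quantum field theory*, arXiv:1910.13789.

[9] Y. Sanchez Sanchez and E. Schrohe: *The Sobolev wavefront set of the causal propagator in finite regularity*, arXiv:2203.04362; and *Adiabatic ground states in non-smooth spacetimes*, arXiv:2207.01429.

[10] W. Junker and E. Schrohe: *Adiabatic vacuum states on general spacetime manifolds: definition, construction, and physical properties*, arXiv:math-ph/0109010.

[11] C. Kopper and F. Meunier: *Large momentum bounds from flow equations*, arXiv:hep-th/0110120.

[12] J. Bourgain and L. Guth: *Bounds on oscillatory integral operators based on multilinear estimates*, Geom. Funct. Anal. **21** (2011), 1239.

[13] T. Wolff: *Local smoothing type estimates on $L^p$ for large $p$*, Geom. Funct. Anal. **10** (2000), 1237.

[14] R. Penrose: *Any space-time has a plane wave as a limit*, in *Differential Geometry and Relativity*, Reidel, 1976.

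[15] M. Hairer: *A theory of regularity structures*, Invent. Math. **198** (2014), 269.

[16] A. Kriegl and P. W. Michor: *The convenient setting of global analysis*, American Mathematical Society, 1997.

[17] J. Eichhorn: *The boundedness of connection coefficients and their derivatives*, Math. Nachr. **152** (1991), 145.

[18] S. A. Fulling, M. Sweeny and R. M. Wald: *Singularity structure of the two-point function in quantum field theory in curved spacetime*, Comm. Math. Phys. **63** (1978), 257; and S. A. Fulling, F. J. Narcowich and R. M. Wald: Part II, Ann. Phys. **136** (1981), 243.

[19] J. J. Benavides Navarro and E. Minguzzi: *Global hyperbolicity is stable in the interval topology*, J. Math. Phys. **52** (2011), 112504; and A. N. Bernal and M. Sánchez: *Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes*, Comm. Math. Phys. **257** (2005), 43.
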